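\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fas}{fas}
\DeclareMathOperator{\cc}{cc}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds on the number of inversions of prescribed size making an oriented graph acyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\inv^{=p}(D)$ be the least number of inversions of sets of exactly $p$ vertices that make an $n$-vertex oriented graph $D$ acyclic. For even $p$, Bang-Jensen, Havet, H\"orsch, Rambaud, Reinald and Silva proved four bounds of the form $\inv^{=p}(D)\le c\cdot\fas(D)+O(n^\beta)$, where $\fas$ is the feedback-arc-set number. We improve all four and study the best coefficient $c$ for each $\beta$. With error $O(n)$, it is exactly $2/(p-1)$. With error $O(1)$, it equals $1$ if and only if $p\equiv2\pmod4$. For every $\beta\in[1,2)$ we determine it asymptotically as $p\to\infty$: it is a step function of $\beta$, with jumps at $3/2,5/3,7/4,\dots$

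We also answer their questions about odd $p$. Whenever it is finite, $\inv^{=p}(D)$ is then $O(n\cdot\fas(D))$, and this is tight. Finally, for every $p\ge3$, it is at most $|A(D)|/(2p-2)+O(n)$ whenever it is finite, and this coefficient is optimal.

\medskip
\noindent{\bf Keywords:} inversion; feedback arc set; tournament; random graph.
\end{abstract}

\section{Introduction}

The {\bf inversion} of a set $X$ of vertices in an oriented graph reverses every arc whose two ends lie in $X$. This operation goes back to Belkhechine et al.~\cite{BBBP}. If only sets of size two are allowed, the number of inversions needed to make $D$ acyclic is its {\bf feedback-arc-set number} $\fas(D)$. If all sets are allowed, the maximum of this number over oriented graphs of order $n$ is $n-o(n)$, by results of Alon et al.~\cite{APSSW} and Aubian et al.~\cite{Aubian}.

Between these extremes, Yuster~\cite{Yuster} considered the number $\inv^{\le p}(D)$ of inversions needed when the sets have size at most $p$. Bang-Jensen et al.~\cite{BJ} then introduced $\inv^{=p}(D)$, for which the size must be exactly $p$, and called $D$ {\bf $(=p)$-invertible} if this number is finite. They showed that all oriented graphs of order at least $p+2$ are $(=p)$-invertible when $p$ is even, and obtained the following bounds.

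\begin{theorem}[{\cite[Theorem 1.7]{BJ}}]\label{thm:old}
Let $p\ge4$ be even and let $k\ge1$. For an oriented graph $D$ of large order $n$, the number $\inv^{=p}(D)$ is at most each of
\[
\begin{array}{ll}
(2p-2)\fas(D)+O(1),\qquad & 2\fas(D)+O(n),\\[3pt]
\fas(D)+O(n^{1+1/k}), & \frac4{p^2}\fas(D)+o(n^2).
\end{array}
\]
\end{theorem}

The coefficient $4/p^2$ is optimal, as bipartite graphs show. The case of odd $p$ was left open in~\cite[Problems 4.17--4.19]{BJ}. Since then, Havet, Rambaud and Silva~\cite{HRS} have studied the number of inversions of size at most $p$ needed to pass between two orientations of a graph $G$. They bound it by $\lceil|E(G)|/\lfloor p/2\rfloor\rceil+p^2/2$ and by $|E(G)|/(p-1)+|V(G)|$. These bounds count all the edges of $G$ and do not prescribe the size of the sets. We know of no earlier improvement of Theorem~\ref{thm:old}.

\subsection{Overview of the results}

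Throughout, $p\ge3$ and $D$ is an oriented graph of order $n\ge p+2$. Constants hidden in asymptotic notation may depend on $p$.

\subsubsection{Even $p$}

In Section~\ref{sec:upper} we prove the following bounds.

\begin{theorem}\label{thm:upper}
Let $p\ge4$ be even. Then
\[
\inv^{=p}(D)\le\left\{
\begin{array}{lll}
(i)&\fas(D)+O(1)&\text{if }p\equiv2\pmod4,\\[3pt]
(i')&\frac{p+3}{p-1}\fas(D)+O(1)&\text{if }p\equiv0\pmod4,\\[3pt]
(ii)&\frac2{p-1}\fas(D)+O(n),&\\[3pt]
(iii)&\frac1{s(p-s)}\fas(D)+O\big(n^{2-1/(s+1)}\big)&\text{for each integer }1\le s\le p/2.
\end{array}\right.
\]
\end{theorem}

Bound $(ii)$ supersedes both the second and the third bound of Theorem~\ref{thm:old}. With $s=p/2$, bound $(iii)$ gives the fourth one with error $O(n^{2-2/(p+2)})$.

Our main result says that this list is essentially complete. For even $p\ge4$ and $0\le\beta<2$, let $c_p(\beta)$ be the infimum of the numbers $c$ such that $\inv^{=p}(D)\le c\cdot\fas(D)+O(n^\beta)$ holds for all $D$.

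\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Let $0\le\beta<1$. If $p\equiv2\pmod4$, then $c_p(\beta)=1$. If $p\equiv0\pmod4$, then $1+e^{-p^2-p}\le c_p(\beta)\le1+\frac4{p-1}$.
\item[(b)] For every even $p\ge4$, we have $c_p(1)=\frac2{p-1}$.
\item[(c)] Let $1\le\beta<2$. As $p$ tends to infinity through even values,
\[
p\cdot c_p(\beta)\longrightarrow
\begin{cases}
2&\text{if }1\le\beta<\frac32,\\
1/s&\text{if }2-\frac1{s+1}\le\beta<2-\frac1{s+2}\text{ for an integer }s\ge1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lower}, and all of them come from tournaments. Those in (b) and (c) hold even for $\inv^{\le p}$. The difficulty is that an arc may be reversed many times, so that counting the useful arcs inside each inverted set does not give the right constant. We show instead that a short decycling family would give too short a description of a random graph.

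We do not determine $c_p(\beta)$ exactly in all cases.

\begin{problem}
What is $c_p(0)$ when $p\equiv0\pmod4$? For fixed $\beta\in(1,2)$ and large $p$, is the best coefficient given by Theorem~\ref{thm:upper} exactly equal to $c_p(\beta)$?
\end{problem}

\subsubsection{Odd $p$}

For odd $p$, it is shown in~\cite{BJ} that no function of $\fas(D)$ alone bounds $\inv^{=p}(D)$. Section~\ref{sec:odd} gives the correct dependence on $n$.

\begin{theorem}\label{thm:odd}
Let $p\ge3$ be odd. Every $(=p)$-invertible $D$ satisfies
\[
\inv^{=p}(D)=O(n\cdot\fas(D))\qquad\text{and}\qquad
\inv^{=p}(D)\le\frac{\fas(D)+n^2/8}{\lfloor p^2/4\rfloor}+o(n^2).
\]
Conversely, for every even $n\ge p+2$ and $1\le m\le n/4$, there is a $(=p)$-invertible tournament $T$ of order $n$ with $\fas(T)\le m$ and $\inv^{=p}(T)\ge m(n-2m-2)/\lfloor p^2/4\rfloor$.
\end{theorem}

Taking $m=\lfloor n/4\rfloor$ shows that the constant $1/8$ is optimal. It also shows that no bound $O(\fas(D))+o(n^2)$ holds. This answers in the negative Problem~4.18 of~\cite{BJ} (apart from its trivial case $k=1$) and the first question of Problem~4.19. The second question is settled by Proposition~\ref{prop:max}.

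\subsubsection{Bounds in terms of the size}

For even $p$, Theorem~1.10 of~\cite{BJ} gives $\inv^{=p}(D)\le|A(D)|/(p-1)+O(n)$, and Problem~4.17 asks for the same bound when $p$ is odd. We prove it with half the coefficient.

\begin{theorem}\label{thm:size}
For every $p\ge3$, every $(=p)$-invertible $D$ satisfies $\inv^{=p}(D)\le\frac{|A(D)|}{2(p-1)}+O(n)$. No smaller coefficient of $|A(D)|$ is possible.
\end{theorem}

\section{Notations, definitions, and preliminaries}

We identify a graph with its set of edges and write $+$ for symmetric difference. The complete graph on $X$ is $K(X)$, and the complete bipartite graph between $X$ and $Y$ is $K(X,Y)$. Families of sets may have repeated members, and $K(\X)=\sum_{X\in\X}K(X)$. An {\bf $(=p)$-family} (resp.\ {\bf $(\le p)$-family}) has all its members of size exactly (resp.\ at most) $p$. Inverting all members of $\X$ in $D$ gives $\Inv(D;\X)$, and $\X$ is {\bf decycling} if the result is acyclic.

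Let $E(D)$ be the underlying graph of $D$; the other pairs of vertices are {\bf non-edges}. For an ordering $\sigma$ of $V(D)$, let $B_\sigma\subseteq E(D)$ be the graph of backward arcs. For two orderings, let $I(\sigma,\pi)$ be the graph of the pairs that they order differently. Then
\[
B_\sigma+B_\pi=I(\sigma,\pi)\cap E(D),
\]
and $\sigma$ is an acyclic ordering of $\Inv(D;\X)$ if and only if $K(\X)\cap E(D)=B_\sigma$.

Let $\Sp$ be the $\mathbb F_2$-vector space of the graphs $K(\X)$, where $\X$ is an $(=p)$-family on $V(D)$. An ordering $\sigma$ is {\bf admissible} if $G\cap E(D)=B_\sigma$ for some $G\in\Sp$. Thus $D$ is $(=p)$-invertible if and only if it has an admissible ordering. In that case, $\fas_p(D)$ denotes the minimum of $|B_\sigma|$ over admissible orderings.

The space $\Sp$ was determined in~\cite{BJ}; see also~\cite{Ai}. We need a quantitative form of this result.

\begin{lemma}\label{lem:span}
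Let $G$ be a graph with an even number of edges. If $p$ is even, or if all degrees of $G$ are even, then $G\in\Sp$. Moreover, every $G\in\Sp$ is a sum of $O(|G|)$ cliques of order $p$.
\end{lemma}

\begin{proof}
By~\cite[Propositions 3.3--3.5]{BJ}, a $4$-cycle is a sum of four cliques of order $p$, and, for even $p$, any graph with two edges is a sum of at most $4p-4$ of them. This settles the case where $p$ and $|G|$ are even.

Suppose that $|G|$ and all degrees are even. Fix two vertices $a,b$, and add to $G$ the cycle $auvb$ for each edge $uv\in G$ avoiding $a$ and $b$. The result has even size and even degrees, and all its edges meet $\{a,b\}$. So it is $K(\{a,b\},U)$ with $|U|$ even and $|U|\le2|G|$. Hence $G$ is a sum of $O(|G|)$ cycles of length $4$.

Finally, let $G\in\Sp$. If $p$ is odd, then all its degrees are even. If $|G|$ is odd, then so is $\binom p2$, and adding one clique of order $p$ brings us back to the cases above.
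\end{proof}

\begin{lemma}\label{lem:adm}
Let $\sigma$ be an ordering of $V(D)$.
\begin{enumerate}
\item[(a)] If $p$ is even, some $G\in\Sp$ with $|G|\le|B_\sigma|+1$ satisfies $G\cap E(D)=B_\pi$ for an ordering $\pi$. In particular, $\fas_p(D)\le\fas(D)+1$.
\item[(b)] If $G\cap E(D)=B_\sigma$ for a graph $G$ with even degrees, then $D$ is $(=p)$-invertible and $\fas_p(D)\le|B_\sigma|+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), start with $G=B_\sigma$. If $|G|$ is odd, exchange the first two vertices of $\sigma$ and add their pair to $G$. For (b), if $|G|$ is odd, reverse the order of the first three vertices and add their triangle to $G$. In both cases Lemma~\ref{lem:span} applies.
\end{proof}

The next lemma uses the padding idea of~\cite[Corollary 1.8]{BJ}.

\begin{lemma}\label{lem:pad}
Let $\sigma$ be admissible, and let $\X$ be a $(\le p)$-family such that $\Inv(D;\X)$ has at most $q$ backward arcs with respect to $\sigma$. Then $\inv^{=p}(D)\le|\X|+O(q+n)$.
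\end{lemma}

\begin{proof}
Enlarge each member to size $p$ with vertices of a fixed $p$-set. The new family $\X'$ leaves at most $q+pn$ backward arcs. Take $G_0\in\Sp$ with $G_0\cap E(D)=B_\sigma$. Then $G=G_0+K(\X')$ lies in $\Sp$ and has at most $q+pn$ edges in $E(D)$.

While $G$ contains an even cycle of non-edges, delete this cycle. By Lemma~\ref{lem:span}, $G$ stays in $\Sp$. A graph with no even cycle has at most $3n/2$ edges, so in the end $|G|=O(q+n)$. Lemma~\ref{lem:span} now gives $O(q+n)$ sets of size $p$ which, together with $\X'$, make all arcs forward.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Bounded error term}

As in~\cite[Section 3]{HRS}, we remove stars and matchings until few edges remain.

\begin{proof}[Proof of Theorem~\ref{thm:upper} $(i)$ and $(i')$]
By Lemma~\ref{lem:adm}(a), it suffices to write a graph $G\in\Sp$ as a sum of $c|G|+O(1)$ cliques of order $p$, where $c$ is the claimed coefficient. We use two identities, both checked by counting the sets that contain a given pair. If $|S|=p$ and $v\notin S$, then
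\[
\sum_{u\in S}K\big((S\setminus\{u\})\cup\{v\}\big)=K(\{v\},S).
\]
If $M$ is a matching with an even number of edges and $P$ is disjoint from $V(M)$, then
\begin{equation}\label{eq:matching}
\sum_{e\in M}K\big(P\cup V(M\setminus\{e\})\big)=M+K(P,V(M)).
\end{equation}
So a star with $p$ edges is a sum of $p$ cliques. If $p\equiv2\pmod4$, then \eqref{eq:matching} with $P=\emptyset$ writes a matching with $p/2+1$ edges as a sum of $p/2+1$ cliques.

If $p\equiv0\pmod4$, fix $P=\{a,b\}$, and let $M$ be a matching with $p(p-1)/2$ edges avoiding $P$. Split it into matchings with $p/2$ edges and apply \eqref{eq:matching} to each. This gives $M+K(P,V(M))$ with $|M|$ cliques. Now split $V(M)$ into $p$ sets $S$ of size $p-1$, and use $K(P,S)=K(S\cup\{a\})+K(S\cup\{b\})$. Thus $M$ is a sum of $|M|+2p=\frac{p+3}{p-1}|M|$ cliques.

Remove such stars and matchings from $G$ as long as possible. The remaining graph lies in $\Sp$ and has bounded degrees and bounded matching number. So it has $O(1)$ edges, and Lemma~\ref{lem:span} completes the proof.
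\end{proof}

\subsection{Linear and larger error terms}

Yuster~\cite{Yuster} used the theorem of K\H{o}v\'ari, S\'os and Tur\'an to reverse a dense set of arcs; see also~\cite[Theorem 4.11]{BJ}. We apply it between small blocks of vertices, so that the pairs reversed as a side effect are too few to matter.

\begin{lemma}\label{lem:blocks}
Let $1\le s\le p/2$. For every graph $G$ on $n$ vertices, there is an $(=p)$-family $\X$ with $|\X|\le|G|/(s(p-s))$ and $|G+K(\X)|=O(n^{2-1/(s+1)})$.
\end{lemma}

\begin{proof}
Partition the vertices into $\lceil n/q\rceil$ blocks of size at most $q=\lceil n^{s/(s+1)}\rceil$. For any two blocks, take a maximal collection of edge-disjoint copies of $K_{s,p-s}$ among the edges of $G$ joining them. Let $\X$ consist of the vertex sets of all these copies.

A $K_{s,p-s}$-free graph on $2q$ vertices has $O(q^{2-1/s})$ edges~\cite{KST}, which bounds the number of edges of $G+K(\X)$ between two blocks. At most $nq$ pairs lie inside blocks. Hence $|G+K(\X)|=O(n^2q^{-1/s}+nq)=O(n^{2-1/(s+1)})$.
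\end{proof}

\begin{theorem}\label{thm:fasp}
For every $p\ge3$ and every $(=p)$-invertible $D$, bounds $(ii)$ and $(iii)$ of Theorem~\ref{thm:upper} hold with $\fas_p(D)$ in place of $\fas(D)$.
\end{theorem}

\begin{proof}
Let $\sigma$ be admissible with $|B_\sigma|=\fas_p(D)$. Remove stars with $p-1$ edges from $B_\sigma$ until fewer than $pn$ edges remain. Each star satisfies $K(\{v\},S)=K(S\cup\{v\})+K(S)$, so Lemma~\ref{lem:pad} gives $(ii)$. For $(iii)$, apply Lemma~\ref{lem:blocks} to $B_\sigma$, and then Lemma~\ref{lem:pad}.
\end{proof}

Together with Lemma~\ref{lem:adm}(a), this finishes the proof of Theorem~\ref{thm:upper}.

\subsection{Bound in terms of the size}

Given an ordering $(v_1,\dots,v_n)$, call the sets $Q_i=\{v_{2i-1},v_{2i}\}$ its {\bf couples}. We may permute the couples, keeping their internal orders and leaving $v_n$ last if $n$ is odd. The pairs whose order changes form an edge-disjoint union of $4$-cycles. Hence \emph{permuting couples preserves admissibility}. This lets us refine the greedy procedure of~\cite[Lemma 4.4]{BJ}.

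\begin{proof}[Proof of Theorem~\ref{thm:size}]
Treat the couples of an admissible ordering in turn. At step $i$, let $R=\bigcup_{j>i}Q_j$, and let $q_i$ be the number of arcs between $Q_i$ and $R$. Suppose that at most half of them currently enter $Q_i$. For each $v\in Q_i$, split its in-neighbours in $R$ into as few groups of size at most $p-1$ as possible, and invert each group together with $v$. Then place $Q_i$ before all couples of $R$. If fewer than half of the arcs leave $Q_i$, proceed symmetrically and place $Q_i$ after them.

Step $i$ uses at most $q_i/(2p-2)+2$ inversions and changes no arc incident with an earlier couple. The final ordering is admissible. Its backward arcs lie inside couples or are incident with $v_n$, so Lemma~\ref{lem:pad} gives the upper bound.

For the lower bound, take a graph of girth more than $p+1$ with at least $n^{1+\gamma}$ edges, where $\gamma=\gamma(p)>0$; such graphs exist for all large $n$~\cite{Erdos}. By Hoeffding's inequality and a union bound over the orderings, some orientation $D$ has $\fas(D)\ge|A(D)|/2-\sqrt{|A(D)|\,n\ln n}$. The non-edges form a connected spanning graph. So any $B_\sigma$ can be completed by non-edges to a graph with even degrees, and $D$ is $(=p)$-invertible by Lemma~\ref{lem:adm}(b). Each inversion reverses at most $p-1$ arcs, whence $\inv^{=p}(D)\ge(1-o(1))|A(D)|/(2p-2)$.
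\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove the lower bounds of Theorem~\ref{thm:main}; the upper bounds follow from Theorem~\ref{thm:upper}. For a graph $F$ on $[n]$, let $T_F$ be the tournament whose graph of backward arcs in the natural ordering is $F$. Clearly $\fas(T_F)\le|F|$. If $\X$ is a decycling family of $T_F$, then
\begin{equation}\label{eq:FI}
K(\X)=F+I,
\end{equation}
where $I$ is the graph of the pairs on which the natural ordering and the final acyclic ordering disagree.

\subsection{Sublinear error terms}

We represent vertices by vectors over $\mathbb F_2$, as is usual for inversions~\cite{APSSW,Aubian,BBBP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix a large integer $L$ and let $n=2mL$. Let $F$ be a perfect matching on the multiples of $L$ in $[n]$, which we call {\bf marked}. Let $X_1,\dots,X_t$ be a decycling $(=p)$-family of $T_F$. We may assume that $t\le2m$, so that $|I|\le p^2m$ by \eqref{eq:FI}.

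If $u<w<v$ and $uv\in I$, then $uw\in I$ or $wv\in I$. So the components of $I$ are intervals, and a component with $j\ge2$ marked vertices has at least $jL/2$ edges. Let $F'$ consist of the edges of $F$ each of whose ends is the only marked vertex in its component. Then $m'=|F'|\ge(1-2p^2/L)m$. For $e\in F'$, let $C_e$ be the component of $I$ containing one chosen end of $e$. The sets $C_e$ are pairwise disjoint, and $e$ is the only edge of $F+I$ leaving $C_e$.

Let $x_v\in\mathbb F_2^t$ record which members contain $v$. For $u\ne v$, we have $\langle x_u,x_v\rangle=1$ if and only if $uv\in F+I$. Since $p$ is even, $\sum_vx_v=0$. Put
\[
y_e=\sum_{v\in C_e}x_v=\sum_{v\notin C_e}x_v.
\]
Using the first sum when $w\notin C_e$ and the second when $w\in C_e$, we get
\begin{equation}\label{eq:dual}
\langle y_e,x_w\rangle=1\iff w\in e.
\end{equation}
Therefore the vectors $y_e$ are orthonormal, and $t\ge m'$.

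Suppose now that $p\equiv0\pmod4$. No standard basis vector $\mathbf 1_j$ can be written as $\sum_{e\in S}y_e$. Otherwise $|S|$ would be odd, because $\langle\mathbf 1_j,\mathbf 1_j\rangle=1$, and \eqref{eq:dual} would give $p=|X_j|=2|S|$.

For $\ell\ge1$, let $h_\ell$ be the number of vectors $y_e$ of weight at least $\ell$, and let $W_\ell$ be the orthogonal complement of the other $y_e$. It has dimension $t-m'+h_\ell$, and by the previous paragraph no coordinate vanishes identically on it. It is spanned by the projections $\mathbf 1_j+\sum y_e(j)y_e$, the sum being over the $y_e$ of weight less than $\ell$. As the $C_e$ are disjoint, $y_e(j)=1$ for at most $p$ edges $e$. So each projection has weight at most $p\ell$. A basis of projections must cover all $t$ coordinates, whence
\[
\frac t{p\ell}\le t-m'+h_\ell.
\]
Sum this over $\ell\le\Lambda=\lceil e^{p^2+p}\rceil$. Since $\sum_\ell h_\ell\le pt$, we obtain $(p+1)t\le\Lambda(t-m')+pt$, and so $t\ge(1+e^{-p^2-p})m'$.

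In both cases, $n^\beta=o(m)$ as $m\to\infty$. Letting $m$ and then $L$ tend to infinity proves the result.
\end{proof}

\subsection{Preliminaries on random graphs}\label{subsec:random}

Fix $p\ge4$ and $\alpha\in[0,1)$, and let $n\to\infty$. Put
\[
r=\frac1{1-\alpha},\qquad d=n^\alpha\ln n,\qquad m=\frac{dn}2,\qquad\Delta=d\ln n.
\]
Let $F$ be the random graph on $[n]$ with edge probability $d/n$. By Chernoff bounds and first moment estimates, the following hold with high probability.
\begin{enumerate}
\item[(P1)] $|F|=(1+o(1))m$, and $F$ has maximum degree $O(d)$.
\item[(P2)] Every set of at most $p$ vertices spans at most $2rp$ edges of $F$.
\item[(P3)] If $\alpha=0$, then $F$ has $o(n)$ cycles of length $3$ or $4$.
\end{enumerate}
Since $n^{1+\alpha}=o(m)$, a lower bound $(c-o(1))m$ on $\inv^{\le p}(T_F)$ implies $c_p(1+\alpha)\ge c$.

We shall describe graphs by binary strings. A string of length $\ell\log_2n$ has {\bf cost} $\ell$. Thus naming a vertex costs $1+o(1)$, a choice among $n^{\gamma+o(1)}$ options costs $\gamma+o(1)$, and $O(m)$ bits cost $o(m)$. We use only a few formats, each with a decoding rule that does not depend on $F$. Let $\Phi(z)$ be the graph decoded from $z$. The next lemma is a standard counting argument.

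\begin{lemma}\label{lem:code}
With high probability, every string $z$ of cost $\ell\le n^3$ with $|\Phi(z)|=n^{2-\eta}$ satisfies $\eta\,|F\cap\Phi(z)|\le\ell+2dn/\ln n$.
\end{lemma}

\begin{proof}
For fixed $z$, the expectation of $n^{\eta|F\cap\Phi(z)|}$ is at most $(1+n^{\eta-1}d)^{n^{2-\eta}}\le e^{dn}$. By Markov's inequality, $z$ fails with probability at most $n^{-\ell}e^{-dn}$. These probabilities add up to at most $e^{-dn}$ over the strings of any one length, and there are $O(n^4)$ lengths.
\end{proof}

From now on, fix a graph $F$ satisfying (P1)--(P3) and Lemma~\ref{lem:code}. In particular:
\begin{equation}\label{eq:star}
\begin{array}{c}
\text{a graph with $O(m)$ edges and a description of cost $\ell=O(m)$}\\
\text{contains at most $r\ell+o(m)$ edges of $F$.}
\end{array}
\end{equation}

Let $\X$ be a decycling $(\le p)$-family of $T_F$. We may assume that $|\X|\le m$, so $|I|=O(m)$. Let $Z$ consist of the vertices that lie in more than $\Delta$ members or have degree more than $\Delta$ in $I$. If $\alpha=0$, add the vertices on cycles of $F$ of length $3$ or $4$. Then $|Z|=o(n)$, so $Z$ meets $o(m)$ edges of $F$.

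Delete $Z$ from $F$, from $I$ and from all members, and discard empty members. We keep the same names, and let $t$ be the new size of $\X$. Both \eqref{eq:FI} and \eqref{eq:star} remain true. The graph
\[
H^*=I\cup\bigcup_{X\in\X}K(X)
\]
has $O(m)$ edges and maximum degree at most $p\Delta=n^{\alpha+o(1)}$.

The graph $I$ is determined by an ordering and by $Z$, at cost $O(n)=o(m)$. We include it in every description. By \eqref{eq:star}, $|F\cap I|=o(m)$, and so $|F\setminus I|=(1-o(1))m$.

\subsection{Linear error term}

Here $\alpha=0$, so $F$ has no cycle of length $3$ or $4$. We describe the members one after another. If a pair of a member lies in an earlier member, then one of its vertices is cheap to name once the other is known. Almost every pair must be cancelled by another member, and that member comes earlier either in a given order or in its reverse.

A {\bf schedule} is a map $\tau$ from $\X$ to the positive integers. Let $H_\tau(X)$ be the graph on $X$ formed by the pairs that lie in $I$ or in a member $Y$ with $\tau(Y)<\tau(X)$. We write $\cc$ for the number of components.

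\begin{lemma}\label{lem:schedule}
Some schedule $\tau$ with values $O(\Delta)$ satisfies $\sum_{X\in\X}\big(\cc(H_\tau(X))-1\big)\le\frac{p-1}2t$.
\end{lemma}

\begin{proof}
Two members are {\bf neighbours} if they share at least two vertices. Let $H(X)$ be the graph on $X$ formed by the pairs lying in $I$ or in another member. By \eqref{eq:FI}, all other pairs of $X$ belong to $F$. Suppose that $H(X)$ is disconnected. As $F$ has no cycle of length $3$ or $4$, we then have $X=S\cup\{v\}$, where $v$ is isolated in $H(X)$ and $S$ is complete in $H(X)$. If moreover $|X|=p$ and $X$ contains no pair of $I$, we call $X$ a {\bf star}.

Two stars are never neighbours. Indeed, two common vertices $a,b$ are adjacent in both graphs $H(\cdot)$, so neither is a centre. The two centres are distinct, since a pair at a centre lies in only one member. With $a$ and $b$, they form a $4$-cycle of $F$.

Every star $X=S\cup\{v\}$ has a neighbour. Call it {\bf pendant} if it has only one, which then contains $S$. A member is the neighbour of at most one pendant star, because two of its $(p-1)$-subsets share at least $p-2\ge2$ vertices. A star that is not pendant has two neighbours that intersect. This is clear if some neighbour contains $S$; otherwise, the pairs of $S$ at any one vertex need two different neighbours.

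Give the members that are not stars values $\tau_1\in\{2,4,\dots,2q\}$, with $q=O(\Delta)$, so that intersecting ones get different values. Give each non-pendant star an odd value lying between the values of two of its neighbours. On all these members, put $\tau_2=2q+2-\tau_1$. Give the pendant stars the value $2q+2$ in both schedules.

Write $H_i(X)=H_{\tau_i}(X)$ and $f(X)=\cc(H_1(X))+\cc(H_2(X))-2$. It suffices to show that $\sum_Xf(X)\le(p-1)t$. By subadditivity of the rank in the graphic matroid,
\begin{equation}\label{eq:rank}
f(X)\le|X|-2+\cc\big(H_1(X)\cup H_2(X)\big).
\end{equation}

First let $X$ be neither a pendant star nor the neighbour of one. Then $H_1(X)\cup H_2(X)=H(X)$. If $H(X)$ is connected or $|X|<p$, then \eqref{eq:rank} gives $f(X)\le p-1$. Otherwise $X=S\cup\{v\}$ as above, and both $H_1(X)$ and $H_2(X)$ have an edge: either $X$ contains a pair of $I$, or it is a star scheduled between two neighbours. One of the two graphs is connected on $S$, since their union is complete on $S$. Hence $f(X)\le2+(p-1)-2=p-1$.

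Now let $X=S\cup\{v\}$ be a pendant star with neighbour $Y$. Then $f(X)=2$. If $Y=S$, then $f(Y)\le2(p-2)$. Otherwise $Y=S\cup\{w\}$ with $w\ne v$, and $w$ has at most one $F$-neighbour in $S$. The other pairs between $w$ and $S$ lie in $H(Y)$ but not in $X$, so they lie in $H_1(Y)\cup H_2(Y)$. Then \eqref{eq:rank} gives $f(Y)\le p$. In both cases $f(X)+f(Y)\le2(p-1)$, as $p\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $\tau$ from Lemma~\ref{lem:schedule}, and list the members in lexicographic order of the pairs $(\tau(X),\min X)$. These pairs form a multiset of size at most $m$ in a set of size $O(\Delta n)$. There are $\binom{O(\Delta n)+m}m=n^{o(m)}$ such multisets, so giving all the pairs costs $o(m)$.

Then describe the members in turn. For each component of $H_\tau(X)$ not containing $\min X$, name one vertex. Reach all other vertices of $X$ along spanning trees of the components. Each such step selects a neighbour in an already known subgraph of $H^*$, and so costs $o(1)$.

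This describes $H^*$ at cost at most $\frac{p-1}2t+o(m)$. Since $F\subseteq H^*$, \eqref{eq:star} yields $m\le\frac{p-1}2t+o(m)$.
\end{proof}

\subsection{Larger error terms}

Let $\alpha\in[0,1)$ be arbitrary again, and put
\[
b=\lfloor r\rfloor,\qquad\lambda=\max\{b/2,\,b-1\}.
\]
For $\beta=1+\alpha$, the limit claimed in Theorem~\ref{thm:main}(c) is $1/\lambda$. So that statement follows from the next one.

\begin{theorem}\label{thm:stairs}
There is a constant $C=C(\alpha)$ with the following property. If $0<\eps<1/2$ and $p$ is large enough in terms of $\eps$, then $m\le(\lambda+C\eps)pt+o(m)$ in the setting of Subsection~\ref{subsec:random}.
\end{theorem}

We first show that most edges of $F$ have few common neighbours. Note that $r(2\alpha-1)=r-2<\lambda$, so $\lambda/r>\max\{0,2\alpha-1\}$. Call a pair {\bf popular} if it has at least $n^{\lambda/r}$ common neighbours in $H^*$.

\begin{lemma}\label{lem:popular}
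Only $o(m)$ edges of $F$ are popular.
\end{lemma}

\begin{proof}
Keep each member independently with probability $1/\ln n$. Let $H'$ be the union of $I$ and the cliques on the kept members.

Let $uv$ be popular. For each common neighbour $w$, choose at most two members covering those of $uw,vw$ that are not in $I$. A member is chosen for at most $p$ vertices $w$, so at least $n^{\lambda/r}/(2p)$ of them use pairwise disjoint sets of members. Thus, with probability $1-o(1)$, the pair $uv$ has at least $n^{\lambda/r}/\ln^3n$ common neighbours in $H'$.

Fix an outcome in which $o(m)$ members are kept and this happens for at least half of the popular edges of $F$. The pairs with that many common neighbours in $H'$ form a graph with a description of cost $o(m)$. This graph has at most $n^{1+2\alpha-\lambda/r+o(1)}$ edges, and $1+2\alpha-\lambda/r<2$. Lemma~\ref{lem:code} applies.
\end{proof}

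The plan is to identify the occurrences of a vertex in members that overlap heavily, using a pigeonhole argument over scales as in regularity lemmas. The remaining cancellations then involve many different members. A small random sample of the family detects them, and this makes most vertices cheap to name.

\begin{proof}[Proof of Theorem~\ref{thm:stairs}]
In this proof, the constant in $O(\eps pt)$ depends only on $\alpha$. Let $h=\lceil1/\eps\rceil$, and choose an integer $M$ with $(1-\eps^4)^{(M-1)/2}\le\eps$. Put $\delta_1=1$ and, for $1\le i\le h$,
\[
J_i=\lceil1/(\eps\delta_i)\rceil,\qquad N_i=J_i^{2h},\qquad\delta_{i+1}=\eps/(hMN_i).
\]
We assume that $\delta_{h+1}p\ge5h$.

\medskip\noindent{\bf Step 1: gluing.}
A {\bf slot} is a pair $(X,u)$ with $u\in X\in\X$. We maintain a partition of the slots into {\bf classes}, initially singletons. All slots of a class have the same vertex. The {\bf support} of a class is the set of members in which it has a slot. To {\bf glue} $X$ and $Y$ is to merge the classes of $(X,u)$ and $(Y,u)$ for all $u\in X\cap Y$.

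In phase $i=1,\dots,h+1$, as long as two members have at least $\delta_ip$ common vertices whose two slots are in different classes, glue them. Each such gluing lowers the number of classes by at least $\delta_ip$. So phases $1$ to $i$ make at most $t/\delta_i$ gluings. Moreover, for some $1\le i\le h$, phase $i+1$ lowers the number of classes by at most $pt/h$. Stop at the end of this phase, and put $J=J_i$, $N=N_i$ and $k=\delta_{i+1}p$. Then $k\ge5h$ and $hMNk=\eps p$, and
\begin{equation}\label{eq:stop}
\begin{array}{c}
\text{any two members have fewer than $k$ common vertices}\\
\text{whose two slots are in different classes.}
\end{array}
\end{equation}

Number the members, and the slots within each member. A gluing is specified by two members and $O(1)$ further bits, at cost at most $4+o(1)$. So the partition into classes, without their vertices, has a description of cost at most $\eps pt+o(m)$.

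\medskip\noindent{\bf Step 2: cleaning.}
A class is {\bf tame} if it did not change in phase $i+1$, has at most $h$ slots, and no member of its support took part in more than $J$ gluings in phases $1$ to $i$. At most $2\eps t$ members took part in more, so at most $4\eps pt$ classes are not tame.

The support of a tame class is a connected set of size at most $h$ in a graph of maximum degree at most $J$, namely the graph of these gluings on the remaining members. Hence each member lies in at most $N$ distinct supports of tame classes. In particular, it shares a tame class with at most $hN$ other members.

Discard, in this order, the following classes.
\begin{enumerate}
\item[(C1)] Those that are not tame.
\item[(C2)] Those with a slot $(X,u)$ such that some member $Y$ sharing a tame class with $X$ contains $u$, and $(Y,u)$ is in another class. By \eqref{eq:stop}, there are at most $hNkt\le\eps pt$ of them.
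\item[(C3)] Those with a slot $(X,u)$ such that $u$ has more than $h$ $F$-neighbours in $X$. By (P2), there are at most $4r\eps pt$ of them.
\item[(C4)] Those whose support is the support of fewer than $Mk$ of the classes left after (C3). There are at most $NMkt\le\eps pt$ of them.
\end{enumerate}
The other classes are {\bf regular}. A vertex $u$ is {\bf regular in $X$} if the class of $(X,u)$ is regular.

Two distinct classes form an {\bf odd pair} if their supports have an odd number of members in common. Every edge $uv\in F\setminus I$ lies in an odd number of members. Grouping these members $X$ according to the classes of $(X,u)$ and $(X,v)$, we find an odd pair with vertices $u$ and $v$. We {\bf assign} each unpopular edge of $F\setminus I$ to one such pair. By Lemma~\ref{lem:popular}, there are $(1-o(1))m$ assigned edges.

\begin{claim}\label{cl:witness}
Let two regular classes with vertices $u,v$ form an odd pair, and let $X$ lie in both supports. If $uv\notin F\cup I$, then some member $Y\supseteq\{u,v\}$ contains fewer than $k$ of the vertices that are regular in $X$.
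\end{claim}

\begin{proofclaim}
An even number of members contain $uv$, so one of them, say $Y$, misses one of the two supports. By (C2), $Y$ shares no tame class with $X$. Now apply \eqref{eq:stop}.
\end{proofclaim}

We call $Y$ a {\bf witness} of $uv$ for $X$, and fix one in each case.

\medskip\noindent{\bf Step 3: sampling.}
A regular class is {\bf linked} if it forms an odd pair with another regular class. By (C4), every regular class with one slot is linked. A member $X$ is {\bf spread} if the unpopular edges of $F$ with both ends regular in $X$ contain a matching with at least $Mk$ edges.

Sample each member and each slot independently with probability $\eps$, and name all vertices of the sampled members and slots. The expected cost is at most $2\eps pt+o(m)$. This reveals the graph $H\subseteq H^*$ formed by $I$ and the cliques on the sampled members.

\begin{claim}\label{cl:cheap}
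Each of the following has probability at least $1-\eps$.
\begin{enumerate}
\item[(a)] The vertex of a given linked class can be named at cost $\alpha+o(1)$.
\item[(b)] The vertex of a given regular class with one slot, in a spread member, can be named at cost $\lambda/r+o(1)$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
(a) Let $u$ be the vertex of the class. By (C4), it forms an odd pair with at least $Mk-1$ regular classes having the same support. Let $X$ be a member common to all these classes. By (C3), all but at most $h$ of their vertices $v$ satisfy $uv\notin F$. For these, $uv$ is in $I$ or has a witness for $X$. A witness contains fewer than $k$ of the vertices $v$, so we can select at least $M-1$ of them, no two with the same witness.

For each selected $v$ independently, with probability at least $\eps^2$, the slot $(X,v)$ and the witness (if any) are sampled. If this happens for some $v$, then $u$ is one of the $n^{\alpha+o(1)}$ neighbours in $H$ of a known vertex of $X$.

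(b) Let $(X,w)$ be the slot. Its class forms an odd pair with every other class having a slot in $X$. From the matching in $X$, remove the at most $h$ edges containing an $F$-neighbour of $w$. For each remaining edge $uv$, each of $wu$ and $wv$ is in $I$ or has a witness for $X$. A witness is used by fewer than $k$ edges, so we can select at least $(M-1)/2$ edges, no two with a common witness.

For each selected edge $uv$ independently, with probability at least $\eps^4$, both its slots in $X$ and its witnesses are sampled. If this happens for some $uv$, then $w$ is one of the fewer than $n^{\lambda/r}$ common neighbours in $H$ of two known vertices of $X$.
\end{proofclaim}

Fix a sample that costs $O(\eps pt)+o(m)$ and for which Claim~\ref{cl:cheap} fails for only $O(\eps pt)$ classes.

\medskip\noindent{\bf Step 4: counting.}
For each member $X$ that is not spread, take a maximal matching among the unpopular edges of $F$ with both ends regular in $X$. The {\bf core} consists of the classes of the slots in $X$ covered by these matchings, the discarded classes, and the classes for which Claim~\ref{cl:cheap} fails. It has $O(\eps pt)$ classes.

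The {\bf base description} gives $I$, the partition into classes, the sample, and the vertex of each core class. Its cost is $O(\eps pt)+o(m)$. The other classes are of four types, and can be named at the following additional costs, up to $o(1)$.
\[
\begin{array}{clcc}
\text{type}&\text{class}&r\times\text{cost}&\text{quota}\\\hline
1&\text{one slot, in a spread member}&\lambda&\\
2&\text{at least two slots, linked}&r-1&\\
3&\text{one slot, in a member that is not spread}&r-1&b-1\\
4&\text{at least two slots, not linked}&r&b
\end{array}
\]
Since $r-1<b\le2\lambda$ and $b-1\le\lambda$, the quantity $r\times\text{cost}$ for types 1 and 2, and the quota for types 3 and 4, are at most $\lambda$ per slot.

Suppose that some classes have been named. The pairs of their vertices that have slots in a common member form a known graph with $O(m)$ edges. This graph contains every edge assigned to two named classes, so \eqref{eq:star} bounds the number of such edges. We use this twice.

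First, add all classes of types 1 and 2 to the base description. If they have $n_1$ slots in total, then at most $\lambda n_1+O(\eps pt)+o(m)$ assigned edges involve no class of type 3 or 4.

Next, every edge assigned to a class of type 3 or 4 has its other class in the core. For type 3 this follows from the maximality of the matching, and for type 4 from the definition of a linked class. The classes of these types with no more edges than their quota account for at most $\lambda(pt-n_1)$ edges.

Let $Q$ be the number of edges assigned to the remaining classes of types 3 and 4. Such a class, with quota $q\le b$, has at least $q+1$ edges, and
\[
r\times\text{cost}=q+r-b\le\frac r{b+1}(q+1).
\]
Adding only these classes to the base description gives $Q\le\frac r{b+1}Q+O(\eps pt)+o(m)$. As $r<b+1$, it follows that $Q=O(\eps pt)+o(m)$.

Altogether, the number of assigned edges is at most $\lambda pt+O(\eps pt)+o(m)$.
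\end{proof}

\section{Bounds for odd $p$}\label{sec:odd}

In this section $p$ is odd. By Theorem~\ref{thm:fasp}, bounds $(ii)$ and $(iii)$ hold with $\fas_p$, so it remains to compare $\fas_p$ with $\fas$.

\begin{lemma}\label{lem:gap}
If $D$ is $(=p)$-invertible, then $\fas_p(D)\le\fas(D)+\min\{2n\fas(D),\,n^2/8+n\}+3$.
\end{lemma}

\begin{proof}
For an ordering $\pi$, let $U_\pi$ be the set of vertices in odd positions. Fix an admissible ordering $\tau$ and a graph $G\in\Sp$ with $G\cap E(D)=B_\tau$. All degrees of $G$ are even. The graph $G_\pi=G+I(\tau,\pi)$ satisfies $G_\pi\cap E(D)=B_\pi$. The degree of a vertex in $I(\tau,\pi)$ has the parity of the difference of its two positions. So the set of odd-degree vertices of $G_\pi$ is $U_\pi\triangle U_\tau$.

Consider the components of the graph of non-edges of $D$. Call a set $U$ of $\lceil n/2\rceil$ vertices {\bf good} if $U\triangle U_\tau$ meets every component in an even number of vertices. If $U_\pi$ is good, we can make all degrees of $G_\pi$ even by changing only non-edges. Lemma~\ref{lem:adm}(b) then gives $\fas_p(D)\le|B_\pi|+3$.

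Let $\sigma$ be an ordering with $|B_\sigma|=\fas(D)$. If a component meets $U_\sigma\triangle U_\tau$ in an odd number of vertices, then an edge of $G_\sigma$ leaves it, and this edge belongs to $B_\sigma$. So there are at most $2\fas(D)$ such components.

Choose a good set $U$ minimizing $|U\triangle U_\sigma|$. Put $P=U\setminus U_\sigma$ and $Q=U_\sigma\setminus U$, so that $|P|=|Q|$. By minimality, no component meets both $P$ and $Q$. Also by minimality, we cannot have two vertices of $P$ in one component and two of $Q$ in another. So one of $P,Q$ meets every component at most once. Each component that it meets contains exactly one vertex of $U\triangle U_\sigma$, and hence an odd number of vertices of $U_\sigma\triangle U_\tau$. Therefore $|P|\le2\fas(D)$.

Let $\pi$ put $U$ in the odd positions, keeping the order of $\sigma$ inside $U$ and inside its complement. If $V_i$ denotes the set of the first $i$ vertices of $\sigma$, then
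\[
|I(\sigma,\pi)|=\sum_{u\in U}|\sigma(u)-\pi(u)|=\sum_{i=1}^n\Big||U\cap V_i|-|U_\sigma\cap V_i|\Big|,
\]
where $\sigma(u)$ and $\pi(u)$ are the positions of $u$. The $i$th term of the last sum is at most $|P|$, and at most $(\min\{i,n-i\}+1)/2$. Since $|B_\pi|\le|B_\sigma|+|I(\sigma,\pi)|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The upper bounds are trivial if $D$ is acyclic. Otherwise they follow from Lemma~\ref{lem:gap} and Theorem~\ref{thm:fasp}, using $(ii)$ for the first and $(iii)$ with $s=\lfloor p/2\rfloor$ for the second.

For the lower bound, let $T=T_F$, where $F$ consists of the pairs $\{2i,n+1-2i\}$ for $1\le i\le m$. Call a vertex odd or even according to its out-degree. The first $2m$ vertices are odd, the last $2m$ are even, and the others alternate, starting with an odd one. So exactly $n/2$ vertices are even. By~\cite[Theorem 1.3]{BJ}, this is equivalent to $T$ being $(=p)$-invertible.

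Since $p$ is odd, inversions preserve the parities of the out-degrees. In the acyclic ordering of the resulting transitive tournament, the vertices alternate, starting with an odd one. So this ordering has $\binom{n/2}2$ pairs in which an even vertex precedes an odd one, whereas the natural ordering has $\binom{n/2-2m}2$. The difference is $m(n-2m-1)$. By \eqref{eq:FI}, at least $m(n-2m-2)$ arcs between odd and even vertices must be reversed. One inversion reverses at most $\lfloor p^2/4\rfloor$ of them.
\end{proof}

Let $\inv^{=p}(n)$ be the largest finite value of $\inv^{=p}(D)$ over oriented graphs of order $n$. The second question of~\cite[Problem 4.19]{BJ} asks whether it equals $\binom n2/(2\lfloor p^2/4\rfloor)+o(n^2)$. Yuster~\cite{Yuster} obtained a quadratic saving over this value for $\inv^{\le p}$, and such a saving survives the parity constraints.

\begin{proposition}\label{prop:max}
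For every odd $p\ge3$, we have $\inv^{=p}(n)\le\binom n2/(2\lfloor p^2/4\rfloor)-\Omega(n^2)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be an admissible ordering of $D$, and let $\pi$ be obtained by reversing its sequence of couples. Then $\pi$ is admissible. Let $G_1=B_\sigma$, and let $G_2$ be its complement in $K(V(D))$. The graph $G_2\cap E(D)$ differs from $B_\pi$ in $O(n)$ edges.

By Ramsey's theorem, a positive proportion of the $p$-sets are cliques of $G_1$ or of $G_2$. We can greedily select $\Omega(n^2)$ edge-disjoint ones. Use these as members, and apply Lemma~\ref{lem:blocks} with $s=\lfloor p/2\rfloor$ to what remains of each graph. We get families $\X_1,\X_2$ with $|G_i+K(\X_i)|=o(n^2)$. Since $\binom p2>\lfloor p^2/4\rfloor$, their total size is at most $\binom n2/\lfloor p^2/4\rfloor-\Omega(n^2)$. Apply Lemma~\ref{lem:pad} to the smaller one.
\end{proof}

\end{document}
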